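\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}

\title{A short proof of the KMT coupling for random walk bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dimitrov and Wu that random walk bridges can be coupled to a Brownian bridge with logarithmic error. Continuous and integer valued jumps are treated together. We follow the error of the dyadic quantile coupling down a single branch, and stop as soon as the Gaussian approximation ceases to apply. As a result, the midpoint of a bridge has to be studied only in the central part of its range. The proof also removes the assumption that the jumps have a Gaussian tail on one side, and its constants depend on the jump distribution through one parameter.
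\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{Section1}

Let $S_n=X_1+\cdots+X_n$ be a random walk whose jumps are independent copies of a random variable $X$. When $X$ is centered with unit variance, one may ask how closely the first $n$ steps of the walk can be made to follow a Brownian motion. The embedding of Skorokhod and Strassen \cite{Sko,Str} gives an error of order $n^{1/4}$, up to logarithms, under a fourth moment assumption. Koml\'os, Major and Tusn\'ady (KMT) \cite{KMT1,KMT2} reached the order $\log n$ for jumps with an exponential moment, by coupling successive midpoints through their conditional quantiles. For the simple random walk, other proofs were found by Chatterjee \cite{Cha} and Krishnapur \cite{Kri}. Chatterjee's method was extended to further jump distributions in \cite{BG}.

This paper concerns the same question for the {\em random walk bridge} $S^{(n,z)}$, that is, the walk conditioned on $S_n=z$ and interpolated linearly between integer times. Borisov \cite{Bor} obtained the KMT rate in the invariance principle for walks conditioned to end in an interval. Strong couplings for Bernoulli bridges were constructed in \cite{LF,Cha,CD}; see also \cite{Qia} for a bridge in continuous time. The theorem for general jumps is due to Dimitrov and Wu \cite{DW}, whose proof builds on the induction of Lawler and Trujillo Ferreras \cite{LF}. We know of no other proof in that generality. Dimitrov and Wu raised the possibility of a less technical derivation and of weaker assumptions, and our purpose is to supply both.

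Let $B^\sigma$ denote $\sigma$ times a standard Brownian bridge on $[0,1]$, and let $L_n$ be the set where the density or mass function of $S_n$ is positive. The error of a coupling is
\[
\Delta(n,z)=\sup_{0\le t\le n}\Big|\sqrt n\,B^\sigma_{t/n}+\frac tn z-S^{(n,z)}_t\Big|,\qquad z\in L_n .
\]
For bounded jumps the result reads as follows.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{DW}}]\label{ThmBounded}
Let $-\infty<\alpha<p<\beta<\infty$, and assume one of the following.
\begin{itemize}
\item {\bf Continuous jumps.} $X$ has a density that vanishes outside $(\alpha,\beta)$ and is positive, with a bounded continuous derivative, on $(\alpha,\beta)$.
\item {\bf Discrete jumps.} $\alpha,\beta\in\Z$, and the support of $X$ is $[\alpha,\beta]\cap\Z$.
\end{itemize}
Let $\sigma=\sigma_p$ be the standard deviation of the exponential tilt of $X$ with mean $p$. Given $b>0$, there are $a,C,\alpha'\in(0,\infty)$ such that, for each $n\ge1$, all the bridges $S^{(n,z)}$ can be coupled to one $B^\sigma$ with
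\begin{equation}\label{EqDW}
\E\big[e^{a\Delta(n,z)}\big]\le Cn^{\alpha'}e^{b(z-pn)^2/n}\qquad\text{for all }z\in L_n.
\end{equation}
\end{theorem}

Our general statement is Theorem \ref{ThmMain}. In Section \ref{Section6} we deduce from it the general theorems of Dimitrov and Wu \cite[Theorems 2.3 and 2.6]{DW}, including the uniformity of the constants in \cite[Theorems 6.3 and 6.6]{DW}. One can always take $C=10$ and $\alpha'=2$. Theorem \ref{ThmBounded} is deduced in Section \ref{Section7}.

The proof occupies Sections \ref{Section3}--\ref{Section5}, and the main simplification is the following. The induction in \cite{DW} integrates the right side of \eqref{EqDW} against the law of the midpoint. It therefore needs Gaussian bounds on this law over its entire range. These require a tail assumption on $X$ and an analysis of each possible shape of the support \cite[Sections 3.3 and 4.3]{DW}. We instead attach to each dyadic interval, of length $N$ say, the quantity
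\[
Q=1+\xi^2+y^2,
\]
where $\xi$ is the Gaussian variable that generates its midpoint and $y$ is the normalized increment of the walk over it. If $Q\le\delta N$, the error made at the midpoint is $O(Q)$, and we pass to one of the two halves. If $Q>\delta N$, we stop, because now even the crude bound for the error on the {\em whole} interval is essentially $O(Q)$. This one rule disposes of short intervals, atypical endpoints and atypical midpoints.

There are two further savings. A single bound on the characteristic function gives the local limit theorem for both kinds of jumps, with no contours to deform or split. And the quantile inequality, proved in three separate ranges in \cite[Lemma 5.4]{DW}, follows from one change of variables.

Several ingredients are classical. The dyadic quantile construction, and the idea of bounding its error by a sum of squares along a branch, come from \cite{KMT1,KMT2}. The form of \eqref{EqDW} comes from \cite{LF}. Proposition \ref{PropLLT} is a uniform version of Richter's local limit theorem \cite{Ric}, obtained by Cram\'er's tilting. Inequalities like Lemma \ref{LemQuantile} are implicit in \cite{KMT1} and are surveyed in \cite{MZ}. We prove all of these in the form we need, and rely only on textbook facts.

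\section{General setup}\label{Section2}

In this section we define the bridges, state the general theorem and comment on its assumptions.

\subsection{Continuous and discrete random walk bridges}\label{Section2.1}

In the {\em continuous case} let $\GG=\TT=\R$. In the {\em discrete case} let $\GG=\Z$ and $\TT=[-\pi,\pi]$. Densities on $\GG$ refer to Lebesgue measure and counting measure respectively. Throughout, $X$ has a bounded density $f$ on $\GG$. We write $f_n$ for the $n$-fold convolution of $f$, which is bounded and, for $n\ge2$, continuous. We put $L_n=\{z\in\GG:f_n(z)>0\}$.

For $z\in L_n$, the bridge $S^{(n,z)}$ starts at $s_0=0$ and ends at $s_n=z$. Its values at the times $1,\dots,n-1$ have joint density $f_n(z)^{-1}\prod_{i=1}^nf(s_i-s_{i-1})$. In particular, if $k+l=n$, then $S^{(n,z)}_k$ has density
\begin{equation}\label{EqMid}
x\mapsto \frac{f_k(x)f_l(z-x)}{f_n(z)}.
\end{equation}
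The product form also gives the {\em Markov property}: conditionally on the values at some integer times, the pieces between those times are independent bridges.

Let $\Lambda(u)=\log\E[e^{uX}]$. When $\Lambda(u)<\infty$, we write $\PP_u$ and $\E_u$ for the law and expectation of the walk whose jumps have the tilted density $e^{ux-\Lambda(u)}f(x)$. Our assumptions involve a slope $p\in\R$ and a number $K\ge1$. Each of them becomes weaker as $K$ grows.

\medskip
\noindent{\bf Assumption A1.} There is $u_p$ with $\Lambda(u_p)<\infty$, $\E_{u_p}[X]=p$ and $\E_{u_p}[e^{2|X-p|/K}]\le K$.

\medskip
\noindent{\bf Assumption A2.} If $|u-u_p|\le1/K$ and $t\in\TT$, then $|\E_u[e^{itX}]|\le(1+t^2)^{-1/K}$.

\medskip
\noindent{\bf Assumption A3.} If $n\ge1$ and $z\in L_n$, then
\[
\E\Big[\exp\Big(\frac1K\max_{0\le k\le n}\Big|S^{(n,z)}_k-\frac knz\Big|\Big)\Big]\le\exp\Big(Kn+K\frac{(z-pn)^2}n\Big).
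\]

\begin{theorem}\label{ThmMain}
Suppose that Assumptions A1--A3 hold, and let $\sigma^2=\sigma_p^2=\Lambda''(u_p)$. There is $C_0>0$, depending only on $K$, with the following property. For each $n\ge1$, the bridges $S^{(n,z)}$, $z\in L_n$, can be defined as measurable functions of one Brownian bridge $B^\sigma$ so that
\begin{equation}\label{EqMain}
\E\big[e^{\Delta(n,z)/C_0}\big]\le10\,n^2e^{(z-pn)^2/n}\qquad\text{for all }z\in L_n.
\end{equation}
Consequently \eqref{EqDW} holds for every $b>0$, with $a=\min(b,1)/C_0$, $C=10$ and $\alpha'=2$.
\end{theorem}

The last sentence follows by raising \eqref{EqMain} to the power $\min(b,1)$ and using Jensen's inequality.

\subsection{Significance of assumptions}\label{Section2.2}

Assumption A1 says that $p$ is the mean of a tilt with exponential tails. Assumption A2 expresses aperiodicity in the discrete case and a little smoothness in the continuous case. Assumption A3 is a consequence of Assumption C6, or D5, of \cite{DW}. It controls the bridge only on the scale $n$, and it is trivial for bounded jumps. It is also necessary. Indeed, the maximum in A3 is at most $\Delta(n,z)+\sqrt n\sup|B^\sigma|$, so \eqref{EqDW} and the Cauchy--Schwarz inequality imply A3 for some $K$.

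In Sections \ref{Section3}--\ref{Section5} we assume A1--A3. The letters $C,c$ denote positive constants that may change from line to line. These constants, those implied by $O(\cdot)$, and the meaning of ``$n$ large'' depend only on $K$. We write $\gamma_v$ for the centered normal density of variance $v$, $\Phi$ for the standard normal distribution function, and $\bar\Phi=1-\Phi$.

\section{Midpoint distribution}\label{Section3}

In this section we compare the midpoint of a bridge to a Gaussian variable. Tilting does not change the bridge, so we are free to use the tilt under which its endpoint is typical.

\subsection{Asymptotics of the tilted walk}\label{Section3.1}

For $|u-u_p|\le1/K$, Assumption A1 gives
\[
\E_u\big[e^{|X-p|/K}\big]=\frac{\E_{u_p}[e^{(u-u_p)(X-p)+|X-p|/K}]}{\E_{u_p}[e^{(u-u_p)(X-p)}]}\le K,
\]
since the denominator is at least $1$ by Jensen's inequality. Hence the third absolute central moment of $X$ under $\PP_u$ is $O(1)$, and so are the cumulants $\Lambda''(u)$ and $\Lambda'''(u)$. Expanding A2 at $t=0$ gives $\Lambda''(u)\ge2/K$.

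Put $\epsilon=K^{-2}$ and $I=[p-\epsilon,p+\epsilon]$. By the last bound, each $q\in I$ equals $\Lambda'(u_q)=\E_{u_q}[X]$ for a unique $u_q$ with $|u_q-u_p|\le1/(2K)$. With $\sigma_q^2=\Lambda''(u_q)$, we have for $q,r\in I$
\begin{equation}\label{EqSigma}
\frac{du_q}{dq}=\sigma_q^{-2},\qquad c\le\sigma_q\le C,\qquad|\sigma_q-\sigma_r|\le C|q-r|.
\end{equation}
The density of $S_n$ under $\PP_{u_q}$ is $f_n^q(x)=e^{u_qx-n\Lambda(u_q)}f_n(x)$.

\begin{proposition}\label{PropLLT}
For $n$ large, $q\in I$ and $x=nq+w\in\GG$,
\begin{equation}\label{EqLLT1}
f_n^q(x)=\gamma_{n\sigma_q^2}(w)+O(1/n).
\end{equation}
If moreover $x/n\in I$, then
\begin{equation}\label{EqLLT2}
f_n^q(x)=\gamma_{n\sigma_q^2}(w)\exp\big(O(n^{-1/2}+|w|^3/n^2)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi(t)=\E_{u_q}[e^{it(X-q)}]$ and $\chi(t)=e^{-\sigma_q^2t^2/2}$. These are the characteristic functions of two laws with the same first two moments and bounded third absolute moments, so $|\varphi(t)-\chi(t)|\le C|t|^3$. On $\TT$ both have modulus at most $(1+t^2)^{-1/K}$, by A2 and because $\sigma_q^2\ge2/K$. Thus, with $m=(n-1)/K$,
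\[
\int_\TT|\varphi^n-\chi^n|\,dt\le Cn\int_\R\frac{|t|^3\,dt}{(1+t^2)^m}=\frac{Cn}{(m-1)(m-2)}=O(1/n).
\]
Also $\int_{\R\setminus\TT}\chi^n\,dt=O(1/n)$. Now \eqref{EqLLT1} follows from the inversion formulas
\[
f^q_n(x)=\frac1{2\pi}\int_\TT e^{-itw}\varphi(t)^n\,dt,\qquad\gamma_{n\sigma_q^2}(w)=\frac1{2\pi}\int_\R e^{-itw}\chi(t)^n\,dt.
\]

For \eqref{EqLLT2} we change the tilt to $r=x/n=q+w/n$. By definition,
\[
f_n^q(x)=e^{-nH(r)}f_n^r(x),\qquad\text{where }H(r)=(u_r-u_q)r-\Lambda(u_r)+\Lambda(u_q).
\]
We have $H(q)=0$, $H'(r)=u_r-u_q$ and $H''(r)=\sigma_r^{-2}$. Taylor's formula and \eqref{EqSigma} give $nH(r)=w^2/(2n\sigma_q^2)+O(|w|^3/n^2)$. By \eqref{EqLLT1} with $r$ in place of $q$, and by \eqref{EqSigma},
\[
f_n^r(x)=(2\pi n\sigma_r^2)^{-1/2}e^{O(n^{-1/2})}=(2\pi n\sigma_q^2)^{-1/2}e^{O(n^{-1/2}+|w|/n)}.
\]
It remains to note that $|w|/n\le n^{-1/2}+|w|^3/n^2$.
\end{proof}

\subsection{Asymptotics of the midpoint}\label{Section3.2}

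For $n\ge2$ and $z\in L_n$ we set
\[
k=\lfloor n/2\rfloor,\qquad l=n-k,\qquad q=z/n,\qquad W_{n,z}=S^{(n,z)}_k-kq.
\]
Both $k$ and $l$ lie in $[n/3,2n/3]$. Let $g$ be the density of $W_{n,z}$ on $\GG-kq$ given by \eqref{EqMid}. When $q\in I$, let $\tau=\sigma_q\sqrt{kl/n}$, so that $c\sqrt n\le\tau\le C\sqrt n$.

\begin{proposition}\label{PropMid}
Suppose that $n$ is large, $|q-p|\le\epsilon/2$ and $|w|\le\epsilon n/6$. Then
\begin{gather}
g(w)=\gamma_{\tau^2}(w)\exp\big(O(n^{-1/2}+|w|^3/n^2)\big)\qquad\text{if }w\in\GG-kq,\label{EqMid1}\\
\PP(|W_{n,z}|>|w|)\le Ce^{-cw^2/n}.\label{EqMid2}
\end{gather}
\end{proposition}

\begin{proof}
The tilting factors cancel in \eqref{EqMid}, so on all of $\GG-kq$ we have
\[
g(w)=\frac{f^q_k(kq+w)\,f^q_l(lq-w)}{f^q_n(nq)}.
\]
For $|w|\le\epsilon n/6$ the estimate \eqref{EqLLT2} applies to all three factors. This proves \eqref{EqMid1}, because $\gamma_{k\sigma_q^2}(w)\gamma_{l\sigma_q^2}(-w)/\gamma_{n\sigma_q^2}(0)=\gamma_{\tau^2}(w)$.

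By \eqref{EqLLT1} we have $\sup f^q_l\le Cf^q_n(nq)$, and so $g\le Cf_k^q(kq+\cdot)$ everywhere. Since $\Lambda''=O(1)$, there is $C_1\ge1$ with $\E_{u_q}[e^{\lambda(X-q)}]\le e^{C_1\lambda^2}$ for $|\lambda|\le1/(2K)$. Markov's inequality with $\lambda=|w|/(2C_1n)$ gives
\[
\PP(|W_{n,z}|>|w|)\le C\,\PP_{u_q}(|S_k-kq|>|w|)\le2Ce^{-\lambda|w|+C_1\lambda^2n}=2Ce^{-w^2/(4C_1n)}.\qedhere
\]
\end{proof}

\section{Gaussian coupling}\label{Section4}

In this section we turn Proposition \ref{PropMid} into a bound on quantiles. For a real random variable $Y$ let
\[
T_Y(x)=\inf\{v\in\R:\PP(Y\le v)\ge\Phi(x)\}.
\]
If $\xi$ is standard normal, then $T_Y(\xi)$ has the law of $Y$.

\begin{lemma}\label{LemQuantile}
For every $A\ge1$ there is $\delta_A>0$ with the following property. Let $h>0$, and let $Y$ have a Lebesgue density $g_Y$ such that, for $|v|\le1/(Ah)$,
\[
\Big|\log\frac{g_Y(v)}{\gamma_1(v)}\Big|\le Ah(1+|v|)^3\qquad\text{and}\qquad\PP(|Y|>|v|)\le Ae^{-v^2/A}.
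\]
Then $|T_Y(x)-x|\le600Ah(1+|x|)^2$ whenever $h(1+|x|)\le\delta_A$.
\end{lemma}

\begin{proof}
For $t\ge0$ let $\psi(t)=t^2-t+3$. Then $0<\psi(t)\le3(1+t)^2$, $|\psi'(t)|\le2(1+t)$ and
\begin{equation}\label{EqPsi}
t\psi(t)-\psi'(t)=t^3-t^2+t+1\ge\tfrac12(1+t^3)\ge\tfrac18(1+t)^3.
\end{equation}
Put $\eta=200Ah$ and $\theta_\pm(t)=t\pm\eta\psi(t)$. It suffices to prove that
\begin{equation}\label{EqSandwich}
\PP(Y>\theta_+(x))<\bar\Phi(x)<\PP(Y>\theta_-(x))\qquad\text{if }x\ge0\text{ and }h(1+x)\le\delta_A.
\end{equation}
Indeed, this gives $|T_Y(x)-x|\le\eta\psi(x)$, and the same inequalities for $-Y$ give $|T_Y(-x)+x|\le\eta\psi(x)$.

Define $t_*$ by $\eta(1+t_*)=1/200$. If $\delta_A$ is small, then $t_*\ge x$ and $t_*\ge1/(400\eta)$. On $[0,t_*]$ we have $|\eta\psi'|\le1/100$, so the maps $\theta_\pm$ are increasing. There we also have $1+|\theta_\pm(t)|\le2(1+t)\le1/(Ah)$. The density hypothesis therefore gives
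\[
\log\frac{g_Y(\theta_\pm(t))\,\theta_\pm'(t)}{\gamma_1(t)}=\mp\eta\big(t\psi(t)-\psi'(t)\big)+E_\pm(t),
\]
where
\[
|E_\pm(t)|\le\tfrac12\eta^2\psi(t)^2+\eta^2\psi'(t)^2+8Ah(1+t)^3\le\big(9\eta^2(1+t)+8Ah\big)(1+t)^3\le17Ah(1+t)^3.
\]
By \eqref{EqPsi}, $\eta(t\psi-\psi')\ge25Ah(1+t)^3$. Hence $g_Y(\theta_+)\theta_+'\le e^{-h}\gamma_1$ and $g_Y(\theta_-)\theta_-'\ge e^h\gamma_1$ on $[0,t_*]$. Integrating over $[x,t_*]$ and using $\theta_+(t_*)\ge t_*$, we get
\[
\PP(Y>\theta_+(x))\le e^{-h}\bar\Phi(x)+\PP(Y>t_*),\qquad\PP(Y>\theta_-(x))\ge e^h\big(\bar\Phi(x)-\bar\Phi(t_*)\big).
\]
So \eqref{EqSandwich} holds if both $\PP(Y>t_*)$ and $\bar\Phi(t_*)$ are less than $(1-e^{-h})\bar\Phi(x)$. Both are at most $Ae^{-c_A/h^2}$, where $c_A>0$ depends only on $A$, whereas
\[
(1-e^{-h})\bar\Phi(x)\ge\frac h2\gamma_1(1+x)\ge\frac h6e^{-\delta_A^2/(2h^2)}.
\]
Since $h\le\delta_A$, a small enough $\delta_A$ completes the proof.
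\end{proof}

We write $T_{n,z}$ for $T_Y$ when $Y=W_{n,z}$. The next statement is all that we will use about the midpoint.

\begin{proposition}\label{PropStep}
There is $\delta\in(0,1)$, depending only on $K$, such that the following holds. Let $n\ge2$, $z\in L_n$, $x\in\R$ and $y=(z-pn)/\sqrt n$. If $1+x^2+y^2\le\delta n$, then
\[
\big|T_{n,z}(x)-\sigma_p\sqrt{kl/n}\;x\big|\le C(1+x^2+y^2)\qquad\text{and}\qquad|T_{n,z}(x)|\le C\sqrt n\,(1+|x|).
\]
\end{proposition}

\begin{proof}
Let $h=n^{-1/2}$. The hypothesis forces $n\ge1/\delta$, $|q-p|\le\sqrt\delta$ and $h(1+|x|)\le\sqrt{2\delta}$. In particular, Proposition \ref{PropMid} applies if $\delta$ is small.

Put $Y=(W_{n,z}+V)/\tau$, where $V=0$ in the continuous case, and $V$ is an independent uniform variable on $[-1/2,1/2]$ in the discrete case. We claim that $Y$ satisfies the hypotheses of Lemma \ref{LemQuantile} for some $A$ depending only on $K$. In the continuous case this is Proposition \ref{PropMid} with $w=\tau v$. In the discrete case $g_Y(v)=\tau g(w)$, where $w$ is a point of $\Z-kq$ nearest to $\tau v$. Since $\tau\gamma_{\tau^2}(w)=\gamma_1(v)e^{O(h(1+|v|))}$, the density hypothesis again follows from \eqref{EqMid1}. The tail hypothesis is trivial for $|v|\le1$ once $A\ge2$. For $|v|>1$ it follows from \eqref{EqMid2}, as $\PP(|Y|>|v|)\le\PP(|W_{n,z}|>\tau|v|/2)$.

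Take $\delta\le\delta_A^2/2$. Since $|V|\le1/2$, we have $|T_{n,z}-\tau T_Y|\le1/2$, and the lemma gives
\[
|T_{n,z}(x)-\tau x|\le C(1+x^2).
\]
The first assertion follows because $|\tau-\sigma_p\sqrt{kl/n}|\le C\sqrt n|q-p|=C|y|$ by \eqref{EqSigma}. The second follows because $\tau\le C\sqrt n$ and $|x|\le\sqrt n$.
\end{proof}

\section{Strong coupling}\label{Section5}

In this section we construct the coupling and estimate its error.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Fix $n\ge1$, and let $B_t=\sigma_p^{-1}\sqrt n\,B^\sigma_{t/n}$. This is a standard Brownian bridge on $[0,n]$.

\medskip
\noindent{\bf Step 1. The construction.} We form a binary tree of intervals with root $[0,n]$. An interval $J=[i,j]$ of length $N=|J|\ge2$ is cut at $m_J=i+k$ into two children, of lengths $k=\lfloor N/2\rfloor$ and $l=N-k$. The $n$ unit intervals are the leaves. The tree has $2n-1$ intervals, and each branch from the root to a leaf contains at most $\log_2n+2$ of them.

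For a function $F$ on $[0,n]$, let $F^J$ be its restriction to $J$ minus the affine function that agrees with $F$ at the ends of $J$. We write $\|F^J\|=\sup_J|F^J|$. Each $B^J$ is a standard Brownian bridge on $J$. By L\'evy's midpoint decomposition, the variables
\[
\xi_J=B^J(m_J)\big/\sqrt{kl/N},\qquad|J|\ge2,
\]
are independent and standard normal. For a leaf we put $\xi_J=0$.

Given $z\in L_n$, set $S_0=0$ and $S_n=z$. Going down the tree, for $J=[i,j]$ put $z_J=S_j-S_i$ and, if $J$ is not a leaf,
\begin{equation}\label{EqConstruct}
S_{m_J}=S_i+\frac kNz_J+T_{N,z_J}(\xi_J).
\end{equation}
Then interpolate linearly. The map $(z,x)\mapsto T_{N,z}(x)$ is measurable. At the root, \eqref{EqConstruct} produces a midpoint with density \eqref{EqMid}, so almost surely $z_{J'}\in L_{|J'|}$ for both children $J'$. The two halves are then built by the same rule from fresh independent normals. By the Markov property and induction on $n$, the process $S$ has the law of $S^{(n,z)}$. The same $B$ serves for all $z$.

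Fix $z$, and put
\[
D=S-\sigma_pB,\qquad y_J=\frac{z_J-p|J|}{\sqrt{|J|}},\qquad Q_J=1+\xi_J^2+y_J^2.
\]
Thus $\Delta(n,z)=\|D^{[0,n]}\|$. Call $J$ {\em good} if $Q_J\le\delta|J|$, with $\delta$ from Proposition \ref{PropStep}, and {\em bad} otherwise. Every leaf is bad.

\medskip
\noindent{\bf Step 2. Good intervals.} Let $J$ be good and let $J'$ be one of its children. On $J'$ the function $D^J-D^{J'}$ is affine, and its values at the two ends are $0$ and
\[
D^J(m_J)=T_{N,z_J}(\xi_J)-\sigma_p\sqrt{kl/N}\,\xi_J.
\]
The first bound of Proposition \ref{PropStep} therefore gives
\begin{equation}\label{EqGood}
\|D^J\|\le CQ_J+\max_{J'}\|D^{J'}\|.
\end{equation}
Next, \eqref{EqConstruct} shows that $y_{J'}=\sqrt{|J'|/N}\,y_J\pm T_{N,z_J}(\xi_J)/\sqrt{|J'|}$. By the second bound of Proposition \ref{PropStep}, $|y_{J'}|\le\sqrt{2/3}\,|y_J|+C(1+|\xi_J|)$. Using $(s+t)^2\le\frac98s^2+9t^2$, we obtain
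\begin{equation}\label{EqContract}
y_{J'}^2\le\tfrac34y_J^2+C(1+\xi_J^2).
\end{equation}

\medskip
\noindent{\bf Step 3. Bad intervals.} For every $J$ in the tree let
\[
R_J=K^{-1}\|S^J\|-K|J|-Ky_J^2,\qquad R'_J=\|B^J\|-|J|.
\]
Let $R$ be the largest of $0$ and all the $R_J$ and $R'_J$. Conditioning on $z_J$ and using the Markov property and A3, we get $\E[e^{R_J}]\le1$. The reflection principle gives $\PP(R_J'>t)\le2e^{-2(|J|+t)^2/|J|}\le2e^{-4t}$ for $t\ge0$, so $\E[e^{R'_J}]\le2$. Summing over the tree,
\begin{equation}\label{EqR}
\E[e^R]\le1+3(2n-1)\le6n.
\end{equation}
For any $J$ we have $\|D^J\|\le\|S^J\|+\sigma_p\|B^J\|\le C(|J|+y_J^2+R)$. If $J$ is bad, then $|J|<Q_J/\delta$, and hence
\begin{equation}\label{EqBad}
\|D^J\|\le C(Q_J+R).
\end{equation}

\medskip
\noindent{\bf Step 4. Summing along a branch.} Let $\Xi$ be the maximum, over the $n$ branches, of the sum of $1+\xi_J^2$ along the branch. Since $\E[e^{(1+\xi_J^2)/4}]\le e^{1/4}\sqrt2<2$, independence gives
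\begin{equation}\label{EqXi}
\E[e^{\Xi/4}]\le n\cdot2^{\log_2n+2}=4n^2.
\end{equation}

The rest of the argument is pathwise. Start from $J_0=[0,n]$. As long as $J_r$ is good, let $J_{r+1}$ be a child that attains the maximum in \eqref{EqGood}. We stop at the first bad interval $J_s$. Summing \eqref{EqContract} over $J_0,\dots,J_{s-1}$ and rearranging gives $\sum_{r=0}^sy_{J_r}^2\le4y_{J_0}^2+C\Xi$. By \eqref{EqGood} and \eqref{EqBad},
\[
\Delta(n,z)\le C\sum_{r=0}^sQ_{J_r}+CR\le C_0\big(y_{J_0}^2+\max(\Xi/4,R)\big),
\]
with $C_0$ depending only on $K$. Since $y_{J_0}^2=(z-pn)^2/n$, the bounds \eqref{EqR} and \eqref{EqXi} yield
\[
\E\big[e^{\Delta(n,z)/C_0}\big]\le(4n^2+6n)\,e^{(z-pn)^2/n}\le10\,n^2e^{(z-pn)^2/n}.\qedhere
\]
\end{proof}

\section{Assumptions C1--C6 and D1--D5}\label{Section6}

In this section we check that the hypotheses of \cite{DW} imply ours. We recall them in our notation, with the labels C for continuous jumps and D for discrete jumps. Here $-\infty\le\alpha<\beta\le\infty$, and $\mathcal D$ is the interior of $\{\Lambda<\infty\}$.

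\begin{itemize}
\item {\bf C1.} $f$ vanishes outside $(\alpha,\beta)$. On this interval it is positive and continuous, with a finite limit at each finite endpoint.
\item {\bf D1.} $\alpha$ and $\beta$ are integers or infinite, and $f>0$ exactly on $[\alpha,\beta]\cap\Z$.
\item {\bf C2, D2.} $0\in\mathcal D$.
\item {\bf C3, D3.} $\Lambda(u)\to\infty$ as $u\in\mathcal D$ approaches a finite endpoint of $\mathcal D$ (see Remark \ref{RemC3}).
\item {\bf C4.} For each compact $U\subset\mathcal D$ there are $K_1,\kappa>0$ such that $|\E_u[e^{itX}]|\le K_1(1+|t|)^{-\kappa}$ for $u\in U$ and $t\in\R$.
\item {\bf C5, D4.} $f$ is bounded, and for some $d>0$ so is $e^{dx^2}f(x)$ on one of the half-lines $x\ge0$, $x\le0$.
\item {\bf C6, D5.} For each $\hat b>0$ there are $\hat a(\hat b),\hat C(\hat b)>0$ such that, for $n\ge1$ and $z\in L_n$,
\[
\E\Big[\exp\Big(\hat a(\hat b)\max_{k\le n}|S^{(n,z)}_k|\Big)\Big]\le\hat C(\hat b)\,e^{\hat b(n+z^2/n)}.
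\]
\end{itemize}
Under C1 we have $L_n=(n\alpha,n\beta)$, and under D1 we have $L_n=[n\alpha,n\beta]\cap\Z$, as in \cite{DW}.

\begin{theorem}\label{ThmDW}
Suppose that $f$ satisfies C1--C6 or D1--D5, and let $p\in(\alpha,\beta)$. Then A1--A3 hold for some $K$. Hence the coupling of Theorem \ref{ThmMain} satisfies \eqref{EqDW} for every $b>0$, which is the assertion of \cite[Theorems 2.3 and 2.6]{DW}. The same is true if C5 or D4 is replaced by the boundedness of $f$ alone.
\end{theorem}

\begin{proof}
{\em Assumption A1.} The function $\Lambda(u)-pu$ tends to $\infty$ at both ends of $\mathcal D$. At a finite end this is C3 or D3. At an infinite end it holds because $X$ has mass on both sides of $p$. So the function has a minimizer $u_p\in\mathcal D$, and $\E_{u_p}[X]=\Lambda'(u_p)=p$. Choose $r,M>0$ such that $U=[u_p-r,u_p+r]\subset\mathcal D$ and $\Lambda''\le M$ on $U$. Then $\E_{u_p}[e^{\pm r(X-p)}]\le e^{Mr^2/2}$, so A1 holds for $K\ge\max(2/r,2e^{Mr^2/2})$.

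{\em Assumption A2.} The function $\varphi_u(t)=\E_u[e^{itX}]$ is continuous on $U\times\TT$. Its modulus is less than $1$ for $t\ne0$, because $X$ has a Lebesgue density or charges two consecutive integers. By compactness, together with C4 in the continuous case, there is $\rho<1$ with $|\varphi_u(t)|\le\rho$ for $u\in U$, $t\in\TT$ and $|t|\ge1$.

For $0<|t|<1$ we use the standard inequality $1-|\varphi_u(2t)|^2\le4(1-|\varphi_u(t)|^2)$, which follows from $1-\cos2x\le4(1-\cos x)$. Doubling $|t|$ until it lies in $[1,2)$ gives $1-|\varphi_u(t)|^2\ge(1-\rho^2)t^2/4$, and so $|\varphi_u(t)|\le(1+t^2)^{-(1-\rho^2)/8}$. Let $t_0=\pi$ in the discrete case and $t_0=\max(1,K_1^{2/\kappa})$ in the continuous case. For $1\le|t|\le t_0$ it is enough that $\rho\le(1+t_0^2)^{-1/K}$. For $|t|>t_0$ in the continuous case, C4 gives $|\varphi_u(t)|\le(1+t^2)^{-\kappa/4}$. Thus A2 holds for large $K$.

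{\em Assumption A3.} Apply C6 or D5 with $\hat b=1$, and use the inequalities
\[
\max_k|S^{(n,z)}_k-kz/n|\le2\max_k|S^{(n,z)}_k|,\qquad z^2/n\le2(z-pn)^2/n+2p^2n.\qedhere
\]
\end{proof}

\begin{remark}\label{RemC3}
In \cite{DW}, Assumptions C3 and D3 are worded as lower semicontinuity of $\Lambda$. They are applied in the form stated above, to show that $u_p\in\mathcal D$ exists; see the proofs of \cite[Lemmas 2.2 and 2.5]{DW}. This is also our only use of them. Under either wording, our proof covers every $p$ for which the variance $\sigma_p^2$ in their theorems is defined.
\end{remark}

\begin{remark}\label{RemUniform}
The number $K$ just obtained depends only on $p$, $r$, $M$, $\rho$, $\hat a(1)$, $\hat C(1)$ and, in the continuous case, $K_1$ and $\kappa$. In the notation of \cite[Theorems 6.3 and 6.6 and Definitions 3.10 and 4.8]{DW}, one can take
\[
M=M_{\hat s,\hat t},\qquad r=\epsilon'/M,\qquad\rho=\max(q_{\hat s,\hat t},1/16),\qquad K_1=K_{\hat s,\hat t},\qquad\kappa=p_{\hat s,\hat t}.
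\]
So our constants depend only on quantities permitted in those two quantified theorems, which therefore follow as well.
\end{remark}

\section{Examples}\label{Section7}

We finish by proving Theorem \ref{ThmBounded} and giving an example that lies outside the scope of \cite{DW}.

\medskip
\noindent{\bf Example 1 (proof of Theorem \ref{ThmBounded}).} Let $X$ be as in that theorem. Then $f$ is bounded, C1 or D1 holds, and $\mathcal D=\R$. We have $\max_k|S^{(n,z)}_k|\le n\max(|\alpha|,|\beta|)$, which gives C6 or D5. In the continuous case $f$ and $f'$ are bounded on $(\alpha,\beta)$. An integration by parts then shows that $t\int_\alpha^\beta e^{(u+it)x}f(x)\,dx$ is bounded for $t\in\R$ and $u$ in a compact set, so C4 holds with $\kappa=1$. Theorem \ref{ThmDW} now applies. \qed

\medskip
\noindent{\bf Example 2.} The density $f(x)=\frac12e^{-|x|}$ violates C5. It satisfies C1--C4, because $\mathcal D=(-1,1)$ and $\E[e^{\zeta X}]=(1-\zeta^2)^{-1}$ for $|\operatorname{Re}\zeta|<1$. Restricting the first $n-1$ jumps to $[0,1]$ gives $f_n(z)\ge2^{-n}e^{-2n-|z|}$. The function $\tilde f(x)=e^{|x|/2}f(x)$ is at most $1$ and has integral $2$, so its $n$-fold convolution $\tilde f_n$ is at most $2^n$. Bounding $\max_k|S_k|$ by $\sum_i|X_i|$, we get
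\[
\E\Big[\exp\Big(\tfrac12\max_k|S^{(n,z)}_k|\Big)\Big]\le\frac{\tilde f_n(z)}{f_n(z)}\le4^ne^{2n+|z|}\le e^{5(n+z^2/n)}.
\]
Jensen's inequality gives C6. By Theorem \ref{ThmDW}, the bound \eqref{EqDW} holds for these bridges at every slope $p\in\R$.

\begin{thebibliography}{99}

\bibitem{BG} C. Bhattacharjee and L. Goldstein, \emph{On strong embeddings by Stein's method}, Electron. J. Probab. \textbf{21} (2016); arXiv:1505.03199.

\bibitem{Bor} I. S. Borisov, \emph{On the rate of convergence in the conditional invariance principle}, Theory Probab. Appl. \textbf{23} (1978), 63--76.

\bibitem{Cha} S. Chatterjee, \emph{A new approach to strong embeddings}, Probab. Theory Related Fields \textbf{152} (2012), 231--264.

\bibitem{CD} I. Corwin and E. Dimitrov, \emph{Transversal fluctuations of the ASEP, stochastic six vertex model, and Hall--Littlewood Gibbsian line ensembles}, Comm. Math. Phys. \textbf{363} (2018), 435--501.

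\bibitem{DW} E. Dimitrov and X. Wu, \emph{KMT coupling for random walk bridges}, Probab. Theory Related Fields \textbf{179} (2021), 649--732. Statement numbers refer to arXiv:1905.13691.

\bibitem{KMT1} J. Koml\'os, P. Major and G. Tusn\'ady, \emph{An approximation of partial sums of independent RV's, and the sample DF. I}, Z. Wahrsch. Verw. Gebiete \textbf{32} (1975), 111--131.

\bibitem{KMT2} J. Koml\'os, P. Major and G. Tusn\'ady, \emph{An approximation of partial sums of independent RV's, and the sample DF. II}, Z. Wahrsch. Verw. Gebiete \textbf{34} (1976), 33--58.

\bibitem{Kri} M. Krishnapur, \emph{One idea and two proofs of the KMT theorems}, arXiv:2008.03287 (2020).

\bibitem{LF} G. F. Lawler and J. A. Trujillo Ferreras, \emph{Random walk loop soup}, Trans. Amer. Math. Soc. \textbf{359} (2007), 767--787.

\bibitem{MZ} D. M. Mason and H. H. Zhou, \emph{Quantile coupling inequalities and their applications}, Probab. Surv. \textbf{9} (2012), 439--479.

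\bibitem{Qia} W. Qian, \emph{Coupling Brownian loop soups and random walk loop soups at all polynomial scales}, arXiv:2601.02992 (2026).

\bibitem{Ric} W. Richter, \emph{Local limit theorems for large deviations}, Theory Probab. Appl. \textbf{2} (1957), 206--220.

\bibitem{Sko} A. V. Skorokhod, \emph{Studies in the theory of random processes}, Addison-Wesley, 1965.

\bibitem{Str} V. Strassen, \emph{Almost sure behavior of sums of independent random variables and martingales}, Proc. Fifth Berkeley Sympos. Math. Statist. Probab., vol. II, part 1, 1967, 315--343.

\end{thebibliography}

\end{document}
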